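\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[Vector fields in large characteristic.]{Canonically polarized surfaces have no vector fields in large characteristic.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tziolas proved that a canonically polarized surface $X$ with a nonzero global vector field is unirational and simply connected, provided that the characteristic $p$ exceeds an explicit function of $K_X^2$ of cubic growth. This paper gives a short proof of a stronger statement: $X$ has no nonzero global vector field if $K_X^2\geq 2$ and $p>156K_X^2+3$, or if $K_X^2=1$ and $p>211$. In this range the whole moduli stack of canonically polarized surfaces is therefore Deligne-Mumford.
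\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simple proof, in a stronger form, of the main theorem of N.~Tziolas in~\cite{Tz20a}.

Let $X$ be a canonically polarized surface, that is, the canonical model of a surface of general type. The global vector fields of $X$ form the Lie algebra of the finite group scheme $\mathrm{Aut}(X)$. In characteristic zero they all vanish. In characteristic $p>0$ they need not, and this is what prevents the moduli stack of such surfaces from being Deligne-Mumford.

It is known that $\mathrm{Aut}(X)$ is reduced when $p$ exceeds some unspecified function of $K_X^2$~\cite[Theorem 3.1]{Tz17}. In~\cite{Tz20a}, Tziolas found an explicit bound beyond which a surface with a vector field must be unirational and simply connected, and he raised the problem of finding an explicit bound that excludes vector fields altogether. He later excluded actions of $\mu_p$ under a bound which is doubly exponential in $K_X^2$~\cite{Tz20b}. That work does not cover actions of $\alpha_p$.

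The main result is the following.

\begin{theorem}\label{main}
Let $X$ be a canonically polarized surface over an algebraically closed field of characteristic $p$. Assume that either
\begin{enumerate}
\item $K_X^2=1$ and $p>211$, or
\item $K_X^2\geq 2$ and $p>156K_X^2+3$.
\end{enumerate}
Then every global vector field on $X$ is zero. Equivalently, $\mathrm{Aut}(X)$ is reduced.
\end{theorem}

It contains the main theorem of~\cite{Tz20a}, together with the refinement for $\mu_p$ given there.

\begin{corollary}[{\cite[Theorems 1.1, 1.2]{Tz20a}}]\label{tziolas}
A canonically polarized surface $X$ is unirational and has $\pi_1(X)=\{1\}$ in each of the following cases.
\begin{enumerate}
\item $X$ has a nonzero global vector field and
\[
p>\max\{8(K_X^2)^3+12(K_X^2)^2+3,\ 4508K_X^2+3\}.
\]
\item $\mu_p\subset\mathrm{Aut}(X)$, and either $K_X^2=1$ and $p>211$, or $K_X^2\geq 2$ and $p>156K_X^2+3$.
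\end{enumerate}
\end{corollary}

Indeed, in both cases $X$ has a nonzero vector field and $p$ lies in the range of Theorem~\ref{main}, so neither case ever occurs.

The applications to moduli in~\cite[Theorems 1.3, 1.4]{Tz20a} use the hypothesis $\pi_1(X)\neq\{1\}$ only to rule out vector fields. It can now be dropped, and the usual criteria (\cite[Corollary 2.6.4]{Se06}, \cite[Section 4]{DM69}) give the following.

\begin{corollary}
Suppose that $a=1$ and $p>211$, or that $a\geq 2$ and $p>156a+3$. Then in characteristic $p$ the moduli stack of canonically polarized surfaces with $K^2=a$ is Deligne-Mumford, and each of these surfaces has a pro-representable deformation functor.
\end{corollary}

I make no claim that the constants in Theorem~\ref{main} are optimal. The linear growth is optimal, as Example~\ref{example} shows.

The idea of the proof is the following. A nonzero vector field $D$ acts on the spaces $H^0(X,mK_X)$. If $m$ is small compared with $p$, then $D$ kills no nonconstant ratio of two sections, and so its eigenspaces are lines. One may assume that the action is nilpotent or diagonalizable. In the first case a dimension count gives a contradiction. In the second case certain logarithmic $2$-forms are forced to be proportional, and this produces another vector field, which does kill a ratio of two bicanonical sections.

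The proof in~\cite{Tz20a} bounds the singularities of $X$, lifts $D$ to the minimal resolution, and then runs through the classification of surfaces for the quotient of $X$ by $D$. None of these steps is needed here. The two substantial results that I quote are Ekedahl's theorem on pluricanonical systems and Tate's theorem on genus change, both of which are also used in~\cite{Tz20a}.

Several of the ideas have earlier sources. The action of $D$ on linear systems, and the use of Tate's theorem against invariant pencils, are taken from~\cite{Tz20a}. Lemma~\ref{curve} and Proposition~\ref{pencil} are versions of~\cite[Propositions 4.7, 4.9]{Tz20a}, with the same numerical bounds. They are proved here from scratch, without assuming that the ambient surface is smooth or that $D$ lifts to a resolution. The characteristic zero analogue of Lemma~\ref{curve} is due to Seidenberg~\cite{Sei66}. Xiao~\cite{Xi90} used pairs of pluricanonical eigenvectors with the same character to bound abelian automorphism groups of complex surfaces. Obtaining first integrals as ratios of logarithmic forms is the method of Darboux and Jouanolou~\cite{Jou79}.

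Section~\ref{sec-notation} fixes notation and states the quoted results. Section~\ref{sec-curves} shows that the eigenspaces are lines. Section~\ref{sec-method} reduces Theorem~\ref{main} to two cases, which are settled in Sections~\ref{sec-nil} and~\ref{sec-diag}.

\section{Notation and standard facts.}\label{sec-notation}

Throughout, $k$ is an algebraically closed field of characteristic $p>2$ and $X$ is a canonically polarized surface over $k$. Thus $X$ is normal and projective, its singularities are rational double points, and $K_X$ is an ample Cartier divisor. A global vector field is a $k$-derivation of the structure sheaf. Put
\[
F=k(X),\qquad R_m=H^0(X,\OO_X(mK_X)),\qquad
n=\begin{cases}3&\text{if }K_X^2\geq 2,\\ 4&\text{if }K_X^2=1.\end{cases}
\]
Differentials are taken over $k$, and $\dlog g=dg/g$. Eigenvectors are nonzero by convention.

\begin{theorem}[Ekedahl~\cite{Ek88}]\label{ekedahl}
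With this notation,
\begin{enumerate}
\item $H^1(X,\OO_X(-mK_X))=0$ for all $m\geq 1$;
\item $\dim R_2\geq 2$;
\item $|nK_X|$ is base point free and $(n+1)K_X$ is very ample.
\end{enumerate}
\end{theorem}

For (1) and (2) see~\cite[Theorem II.1.7, Corollary II.1.8]{Ek88}. They are stated there for the minimal resolution, and they pass to $X$ because its singularities are rational double points. For (3) see also~\cite[Theorem 8.2]{Li13} and~\cite[Theorem 1.2]{CFHR99}.

\begin{theorem}[Tate~\cite{Ta52}, see also~\cite{Sch09}]\label{tate}
Let $C$ be a regular, geometrically integral, projective curve over a field of characteristic $p$. If $2p_a(C)+1<p$, then $C$ is smooth.
\end{theorem}

Let $D$ be a global vector field on $X$. Its Lie derivative $D^{\ast}$ is the unique degree preserving derivation of the exterior algebra $\Omega_F^{\bullet}$ which extends $D$ and commutes with $d$. By the Leibniz rule it induces a derivation, also denoted by $D^{\ast}$, of the ring $\bigoplus_{m\geq 0}(\Omega_F^2)^{\otimes m}$ of rational pluricanonical forms. The $p$-th power of a derivation is a derivation, so uniqueness gives
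\begin{equation}\label{power}
(D^p)^{\ast}=(D^{\ast})^p.
\end{equation}
If $x,y$ are local coordinates at a smooth point and $\theta=dx\wedge dy$, then
\[
D^{\ast}(g\theta^m)=\bigl(Dg+mg(\partial_x(Dx)+\partial_y(Dy))\bigr)\theta^m.
\]
Hence $D^{\ast}$ preserves regularity on the smooth locus. Since $X$ is normal, it follows that $D^{\ast}(R_m)\subset R_m$. Finally, if $s,t\in R_m$ are eigenvectors with eigenvalues $\lambda,\mu$, then
\begin{equation}\label{ratio}
D(s/t)=(\lambda-\mu)\,s/t.
\end{equation}

\section{Integral curves and first integrals of vector fields.}\label{sec-curves}

This section shows that a vector field on $X$ has no first integral of small degree. The starting point is a lemma about curves.

\begin{lemma}\label{curve}
Let $C$ be an integral projective curve over $k$ with $2p_a(C)+1<p$. Then every global vector field $D$ on $C$ is regular on the normalization of $C$.
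\end{lemma}

\begin{proof}
Suppose that $D$ has a pole at a point $Q$ of the normalization. Let $A$ be the local ring of $C$ at the image of $Q$, let $\bar{A}$ be its integral closure, and let $v$ be the valuation at $Q$. Choose $t\in\bar{A}$ with $v(t)=1$. Then $D=(Dt)\,d/dt$ on $k(C)$, and $v(Dt)=1-e$ for some $e\geq 2$.

Let $\Gamma=v(A\smallsetminus\{0\})$. If $g\in A$ has $0<v(g)<p$, then $Dg\in A$ and $v(Dg)=v(g)-e$. As $\Gamma$ contains no negative integer, repeated application of $D$ must end at valuation zero. Therefore every element of $\Gamma$ less than $p$ is divisible by $e$, and at least $(p-1)/2$ positive integers lie outside $\Gamma$.

A nontrivial linear combination of the powers $t^a$, with $a>0$ and $a\notin\Gamma$, has valuation outside $\Gamma$. So these powers are linearly independent in $\bar{A}/A$. Hence $p_a(C)\geq\dim_k\bar{A}/A\geq (p-1)/2$, contrary to the hypothesis.
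\end{proof}

\begin{proposition}\label{pencil}
Let $D$ be a nonzero global vector field on $X$, and let $m\geq 1$ satisfy
\begin{equation}\label{bound}
p>m(m+1)K_X^2+3.
\end{equation}
Then $D(s/t)\neq 0$ for all linearly independent $s,t\in R_m$.
\end{proposition}

\begin{proof}
Put $f=s/t$ and suppose that $Df=0$. Choose a smooth projective surface $W$ and a birational morphism $\rho\colon W\rightarrow X$ such that $f$ defines a morphism $W\rightarrow\mathbb{P}^1$. Let $W\stackrel{h}{\rightarrow}B\rightarrow\mathbb{P}^1$ be its Stein factorization. The generic fiber of $h$ is regular, and it is geometrically integral because $B$ is a curve~\cite[Corollary 7.3]{Ba01}. Let $G$ be a general closed fiber. Then $G$ is integral, and $\rho$ maps it birationally onto a curve $C\subset X$.

\textbf{Step 1.} \emph{$2p_a(C)+1<p$, and $G$ is smooth of genus at least two.}

The curve $C$ lies in the divisor $H\in|mK_X|$ of $s-\lambda t$, for some $\lambda\in k$. Theorem~\ref{ekedahl}(1) gives $h^0(\OO_H)=1$. The surjection $\OO_H\rightarrow\OO_C$ and adjunction then give
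\[
p_a(G)\leq p_a(C)\leq h^1(\OO_H)=1+\frac{m(m+1)}{2}K_X^2<\frac{p-1}{2}.
\]
By Theorem~\ref{tate} the generic fiber of $h$ is smooth. Hence $G$ is smooth, and it is the normalization of $C$. Since $X$ has canonical singularities, $K_W-\rho^{\ast}K_X$ is effective, and so
\[
2p_a(G)-2=K_W\cdot G\geq K_X\cdot C>0.
\]

\textbf{Step 2.} \emph{$D$ induces a nonzero vector field on $C$.}

The divisor of zeros of $f$ is nonzero, and its coefficients are at most $K_X\cdot\mathrm{div}(s)=mK_X^2<p$. Thus $f$ is not a $p$-th power, and the finite extension $k(f)\subset k(B)$ is separable. It follows that $D$ vanishes on $k(B)$. A local parameter of $B$ at $h(G)$ generates the maximal ideal of $\OO_{W,G}=\OO_{X,C}$ and is killed by $D$. Therefore $D$ preserves the ideal sheaf of $C$ and induces a vector field on $C$. This is nonzero, because $D$ vanishes along only finitely many curves and $G$ is general.

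By Lemma~\ref{curve}, we obtain a nonzero global vector field on $G$. This is impossible on a smooth curve of genus at least two.
\end{proof}

Together with (\ref{ratio}), the proposition gives the following.

\begin{corollary}\label{lines}
If $D\neq 0$ and $m$ satisfies \emph{(\ref{bound})}, then every eigenspace of $D^{\ast}$ in $R_m$ has dimension at most one.
\end{corollary}

\section{Method of the proof of Theorem~\ref{main}.}\label{sec-method}

From here until the end of the proof, assume that $p$ is as in Theorem~\ref{main}. Then (\ref{bound}) holds for all
\[
1\leq m\leq 2n+6.
\]
Indeed, if $K_X^2\geq 2$, then $2n+6=12$ and $12\cdot 13=156$. If $K_X^2=1$, then $2n+6=14$ and $14\cdot 15+3=213$, while the first prime after $211$ is $223$.

Suppose that $D$ is a nonzero global vector field on $X$. Let $q$ be a power of $p$ which exceeds the dimensions of $R_2$, $R_n$ and $R_{n+1}$. The $q$-th power of a Jordan block of size at most $q$ is a scalar matrix. Hence, by (\ref{power}), the global vector field $D^q$ acts diagonalizably on these three spaces. There are two possibilities.
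\begin{enumerate}
\item $D^q=0$. Then $D^{\ast}$ is nilpotent, which contradicts Proposition~\ref{nilpotent} below.
\item $D^q\neq 0$. This contradicts Proposition~\ref{diagonal} below, applied to $D^q$.
\end{enumerate}
So Theorem~\ref{main} follows from these two propositions.

\section{The action of $D$ is nilpotent.}\label{sec-nil}

\begin{proposition}\label{nilpotent}
Under the assumptions of Theorem~\ref{main}, no nonzero global vector field acts nilpotently on $R_n$.
\end{proposition}

\begin{proof}
Suppose that $D\neq 0$ does. Let $r=\dim R_n$, and let $V\subset R_{2n}$ be the span of all products of two elements of $R_n$. Since $(D^{\ast})^r$ kills $R_n$, the Leibniz rule shows that $V$ is stable under $D^{\ast}$ and is killed by $(D^{\ast})^{2r-1}$. By Corollary~\ref{lines}, the kernel of $D^{\ast}$ on $V$ has dimension at most one. Hence
\[
\dim V\leq 2r-1.
\]

As $|nK_X|$ is base point free, there are nonzero $s,t\in R_n$ whose divisors have no common component. As $K_X$ is ample, these divisors meet at some point $P$. If $sa=tb$ with $a,b\in R_n$, then $a/t=b/s$ has no poles and is constant. So $sR_n\cap tR_n$ is spanned by $st$, and the subspace $sR_n+tR_n$ of $V$ has dimension $2r-1$. It therefore equals $V$. In particular $u^2$ vanishes at $P$ for every $u\in R_n$. Thus $P$ is a base point of $|nK_X|$, a contradiction.
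\end{proof}

\section{The action of $D$ is diagonalizable.}\label{sec-diag}

\begin{proposition}\label{diagonal}
Under the assumptions of Theorem~\ref{main}, no nonzero global vector field acts diagonalizably on all of $R_2$, $R_n$ and $R_{n+1}$.
\end{proposition}

\begin{proof}
Suppose that $D\neq 0$ does. By Theorem~\ref{ekedahl}(2) there are linearly independent eigenvectors $s_0,s_1\in R_2$. Put $f=s_1/s_0$. Proposition~\ref{pencil} gives $Df\neq 0$, and so $df\neq 0$. The aim is to construct a nonzero global vector field which kills $f$.

For an eigenvector $t\in R_m$, define the rational $2$-form
\[
\eta(t)=\dlog f\wedge\dlog(t^2/s_0^m).
\]
If $t,t'$ are eigenvectors in the same $R_m$, then
\begin{equation}\label{difference}
\eta(t)-\eta(t')=2\dlog f\wedge\dlog(t/t').
\end{equation}

\textbf{Step 1.} \emph{$D^{\ast}\eta(t)=0$ and $s_0s_1t\,\eta(t)\in R_{m+5}$.}

Let $g$ be either $f$ or $t^2/s_0^m$. By (\ref{ratio}), $Dg/g$ is constant, and hence $D^{\ast}(\dlog g)=d(Dg/g)=0$. This proves the first assertion. For the second, let $\theta$ generate $\Omega_X^2$ near a smooth point, and write $s_i=a_i\theta^2$ and $t=b\theta^m$. Then
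\[
a_0a_1b\,\eta(t)=2a_0\,da_1\wedge db-2a_1\,da_0\wedge db+mb\,da_0\wedge da_1.
\]
So $s_0s_1t\,\eta(t)$ is regular on the smooth locus, and by normality on all of $X$.

\textbf{Step 2.} \emph{There is an eigenvector $u\in R_n$ with $\eta(u)\neq 0$.}

Let $u_0,\ldots,u_l$ be a basis of $R_n$ consisting of eigenvectors. By Theorem~\ref{ekedahl}(3) it defines a finite morphism from $X$ onto a surface in $\mathbb{P}^l$. The degree of this morphism is at most $n^2K_X^2<p$, so it is separable. Hence the forms $d(u_i/u_0)$ span the two dimensional $F$-vector space $\Omega_F^1$, and $df\wedge d(u_i/u_0)\neq 0$ for some $i$. By (\ref{difference}), one of $\eta(u_i)$ and $\eta(u_0)$ is nonzero. Fix such an eigenvector $u$.

\textbf{Step 3.} \emph{For every eigenvector $t\in R_{n+1}$, the ratio $\eta(t)/\eta(u)$ is constant.}

By Step 1, applied to $t$ and to $u$, both
\[
s_0s_1tu\,\eta(t)\qquad\text{and}\qquad s_0s_1tu\,\eta(u)
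\]
belong to $R_{2n+6}$, and $D^{\ast}$ multiplies each of them by the sum of the eigenvalues of $s_0$, $s_1$, $t$ and $u$. The second is nonzero. By Corollary~\ref{lines}, the first is a constant multiple of it.

\textbf{Step 4.} \emph{There is a nonzero global vector field $E$ with $Ef=0$.}

Define a $k$-derivation $E$ of $F$ by
\[
Eg=\frac{2\dlog f\wedge dg}{\eta(u)}.
\]
Then $Ef=0$, and $E\neq 0$ because $df\neq 0$. Let $t_0,\ldots,t_N$ be a basis of $R_{n+1}$ consisting of eigenvectors. By Step 3, $c_i=\eta(t_i)/\eta(u)$ lies in $k$, and (\ref{difference}) gives
\[
E(t_i/t_j)=(c_i-c_j)\,t_i/t_j.
\]
Since $(n+1)K_X$ is very ample, $X$ is covered by the affine open sets $\{t_j\neq 0\}$, whose coordinate rings are $k[t_0/t_j,\ldots,t_N/t_j]$. The last formula shows that $E$ preserves each of these rings. Hence $E$ is a global vector field.

Step 4 contradicts Proposition~\ref{pencil}, applied to $E$ with $m=2$. This proves the proposition, and with it Theorem~\ref{main}.
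\end{proof}

The final example, which plays no part in the proof, shows that no bound of sublinear growth would suffice in Theorem~\ref{main} or in Corollary~\ref{tziolas}. It is a variant of the Frobenius base change construction in~\cite[Section 5]{ST26}.

\begin{example}\label{example}
Let $p$ be any odd prime, $A$ an ordinary elliptic curve and $A\rightarrow A'$ its $k$-linear Frobenius, whose kernel is $\mu_p$. Let $\gamma\colon C\rightarrow A'$ be a double cover branched at two points, so that $C$ has genus two. The map $C\times C\rightarrow A'$ given by $(a,b)\mapsto\gamma(a)+\gamma(b)$ has four critical points, all nondegenerate. Hence the $\mu_p$-torsor
\[
X=(C\times C)\times_{A'}A\rightarrow C\times C
\]
has total space which is smooth except for four rational double points $z^p=xy$. The relative dualizing sheaf of $A\rightarrow A'$ is trivial, so $K_X$ is the pullback of $K_{C\times C}$. Thus $X$ is canonically polarized, $K_X^2=8p$ and $\mu_p\subset\mathrm{Aut}(X)$. Being a purely inseparable cover of $C\times C$, the surface $X$ is neither unirational nor simply connected.
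\end{example}

\end{document}
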